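\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}

\setenumerate{label=\rm(\roman*),midpenalty=1000}

\title{Fans, spikes, and infinite antichains of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geelen, Gerards, and Whittle proved that an infinite antichain of $\GF(q)$-representable matroids has arbitrarily large grids among its minors. We extend this to arbitrary matroids. For every prime power $q$, an infinite antichain has among its minors either large grids, long lines, duals of long lines, or $3$-connected matroids that are not $\GF(q)$-representable and contain a long fan or a large spike-like separator. As a consequence, a minor-closed class that omits a planar graph, a line, the dual of a line, a whirl, and all large non-binary spikes is well-quasi-ordered and has only finitely many excluded minors.
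\end{abstract}

\maketitle

\section{Introduction}

Robertson and Seymour's Graph Minor Theorem~\cite{RS} guarantees that every minor-closed class of graphs has finitely many excluded minors. There is no such guarantee for matroids. An \emph{antichain} is a set of matroids none of which is isomorphic to a minor of another, and a class is \emph{well-quasi-ordered} if it contains no infinite antichain. The excluded minors for a class form an antichain, and infinite antichains exist even among matroids of rank three. In this paper, we ask what an infinite antichain of matroids must contain.

Let $G_n$ denote the $n\times n$ grid. Over a finite field, Geelen, Gerards, and Whittle~\cite{GGW02,GGW07} proved the following:

\begin{theorem}[Geelen, Gerards, and Whittle]\label{ggw}
Let $q$ be a prime power, and let $\mathcal A$ be an infinite antichain of $\GF(q)$-representable matroids. Then, for every $n$, some member of $\mathcal A$ has an $M(G_n)$-minor.
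\end{theorem}

Its proof relies on the fact that the two sides of a small separation meet in a finite vector space. Without a representation no such space is available, and excluded minors are usually bounded one class at a time, by removing elements while keeping $3$-connectivity. With such applications in view, Brettell, Semple, and Toft~\cite{BST} determined the large $3$-connected matroids in which no pair of elements can be deleted or contracted in this way. These matroids are assembled mostly from fans, spike-like structures, and paddles such as $M(K_{3,m})$. We show that, apart from lines, their duals, and grids, an infinite antichain needs one of the first two structures, and needs it in non-representable matroids. Paddles turn out to be harmless.

\begin{theorem}\label{main}
Let $\mathcal A$ be an infinite antichain of matroids, let $q$ be a prime power, and let $n\ge4$. Then some member of $\mathcal A$ has a minor $M$ such that one of the following holds:
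\begin{enumerate}
\item $M$ is isomorphic to $U_{2,n}$ or $U_{n-2,n}$,
\item $M$ is isomorphic to $M(G_n)$, or
\item $M$ is $3$-connected, is not $\GF(q)$-representable, and has either
\begin{enumerate}[label=\rm(\alph*)]
\item a fan of length $n$, or
\item a spike-like separator with $n$ legs.
\end{enumerate}
\end{enumerate}
\end{theorem}

\noindent
Definitions are given in Section~\ref{families}. Theorem~\ref{main} contains Theorem~\ref{ggw}, since (i) and (iii) cannot occur for $\GF(q)$-representable matroids when $n\ge q+2$. For $q=2$, the outcomes can be made explicit.

\begin{theorem}\label{explicit}
Let $\mathcal A$ be an infinite antichain of matroids, and let $n\ge4$. Then some member of $\mathcal A$ has a minor isomorphic to one of the following:
\begin{enumerate}
\item $U_{2,n}$,
\item $U_{n-2,n}$,
\item the rank-$n$ whirl,
\item a non-binary spike with $n$ legs, or
\item $M(G_n)$.
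\end{enumerate}
\end{theorem}

This gives a finiteness theorem for excluded minors that makes no assumption about representability, or about closure under duality or $\Delta$-$Y$ exchange.

\begin{corollary}\label{finite}
Let $\cC$ be a minor-closed class of matroids, and let $n\ge4$. All but finitely many excluded minors for $\cC$ have a minor listed in Theorem~\ref{explicit}. If no listed matroid belongs to $\cC$, then $\cC$ is well-quasi-ordered and has finitely many excluded minors.
\end{corollary}

None of (i)--(iv) can be omitted from Theorem~\ref{explicit}. We do not remove (v). Doing so would prove that binary matroids are well-quasi-ordered, a result announced in~\cite{GGW14}. Our proof does show that (v) can be removed if binary matroids with labelled elements are well-quasi-ordered. We also note that our conditions for well-quasi-ordering are sufficient but not necessary.

An important step is the following theorem, in which a given minor is preserved.

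\begin{theorem}\label{splitter}
Let $N$ be a $3$-connected matroid with $|E(N)|\ge4$, and let $n\ge4$. There is an integer $m$ with the following property. Let $M$ be a $3$-connected matroid with an $N$-minor and no $U_{2,n}$- or $U_{n-2,n}$-minor. If $M$ has branch-depth at least $m$, or has a spike with $m$ legs as a minor, then $M$ has a $3$-connected minor that has an $N$-minor and has either a fan of length $n$ or a spike-like separator with $n$ legs.
\end{theorem}

Ding, Oporowski, Oxley, and Vertigan~\cite{DOOV} showed that a sufficiently large $3$-connected matroid has a large wheel, whirl, spike, line, or $M(K_{3,m})$, or the dual of one of these, as a minor. Chun, Oxley, and Whittle~\cite{COW} gave versions that capture a prescribed element, or the property of being non-binary. Gollin, Hendrey, Mayhew, and Oum~\cite{GHMO} found fan graphs in matroids of large branch-depth and bounded branch-width. These are the closest antecedents of Theorem~\ref{splitter}. The programme of extending structure theory from finite fields to matroids with no large uniform minor is surveyed by Geelen~\cite{Geelen}.

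The paper is organised as follows. Section~\ref{families} describes the matroids in Theorems~\ref{main} and~\ref{explicit}, and Section~\ref{prelims} contains preliminaries. In Section~\ref{paddles}, we prove well-quasi-ordering when branch-depth is bounded and there are no large spikes. In Section~\ref{wheels}, we find a wheel or a whirl in a $3$-connected matroid of large branch-depth. We prove Theorem~\ref{splitter} in Section~\ref{retaining}, and the remaining results in Section~\ref{proofs}.

\section{Matroids in infinite antichains}\label{families}

A \emph{fan of length $n$} is a sequence of $n$ distinct elements whose consecutive triples are alternately triangles and triads. A \emph{spike-like separator with $n$ legs} is a union of $n$ disjoint pairs, the \emph{legs}, any two of which together form both a circuit and a cocircuit. For $n\ge4$, we write $\cU_n$ for the class of matroids with no $U_{2,n}$- or $U_{n-2,n}$-minor.

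\subsection*{Spikes, wheels, and whirls}
Our spikes have a tip and a cotip. A \emph{spike with $m$ legs} is a matroid on $\{c,d,x_1,y_1,\dots,x_m,y_m\}$ in which $\{c,y_1,\dots,y_m\}$ is a basis, each $\{c,x_i,y_i\}$ is a triangle, and each $\{d,x_i,y_i\}$ is a triad. The dual of a spike is a spike. By circuit elimination and orthogonality, the legs $\{x_i,y_i\}$ form a spike-like separator.

We label the wheel and the whirl of rank $m+1$ with the same elements, so that $(c,y_1,x_1,\dots,y_m,x_m,d)$ is a fan and $c,x_1,\dots,x_m$ are the spokes. In all three cases, we call $\{c,y_1,\dots,y_m\}$ the \emph{standard basis}, and the sets $\{x_i,y_i\}$ the \emph{pairs}. Contracting $y_i$ and deleting $x_i$ gives a matroid of the same kind with one fewer pair. These matroids are $3$-connected when $m\ge4$.

\subsection*{Examples}
The following standard constructions show that (i)--(iv) of Theorem~\ref{explicit} are needed (see~\cite{GGW02} for lines and spikes). They are not used later, and we omit the routine verifications.

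Take a polygon in the plane, and add a point freely to each side. These rank-$3$ matroids form an infinite antichain for which only (i) occurs when $n$ is large. For their duals, only (ii) occurs.

Next, double each edge of a long cycle, and declare exactly two cycles to be balanced, namely two edge-disjoint Hamiltonian cycles. The lift matroids of these biased graphs form an infinite antichain for which only (iv) occurs. Their frame matroids form one for which only (iii) occurs.

\section{Preliminaries}\label{prelims}

Undefined terminology is as in Oxley~\cite{Oxley}. We write $X+e$ for $X\cup\{e\}$.

\subsection*{Connectivity}
Let $M$ be a matroid on $E$, and let $\lambda(X)=r(X)+r(E-X)-r(M)$. For disjoint sets $X$ and $Y$, let $\kappa(X,Y)$ be the minimum of $\lambda(U)$ over $X\subseteq U\subseteq E-Y$. Tutte's Linking Theorem states that $M$ has a minor on $X\cup Y$ in which $\lambda(X)=\kappa_M(X,Y)$.

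We use some standard facts about $2$-sums (see~\cite[Sections~7.1 and~8.3]{Oxley}). Let $N$ be a $3$-connected minor of $M$ with at least four elements. The component of $M$ containing $E(N)$ is obtained from a $3$-connected matroid $K$ by attaching connected matroids to some of its elements by $2$-sums, where $K$ has an $N$-minor and is isomorphic to a minor of $M$. This partitions the component into \emph{branches}, one for each element of $K$. Each branch $V$ has $\lambda(V)\le1$ and $|V\cap E(N)|\le1$. If a circuit or cocircuit of $M$ meets more than one branch, then the branches that it meets form a circuit or cocircuit, respectively, of $K$. In particular, there are at least three of them.

A set \emph{crosses} $V$ if it meets both $V$ and $E-V$. Applying orthogonality in the two parts of a $2$-sum gives the next lemma.

\begin{lemma}\label{cross}
If $\lambda(V)\le1$, and a circuit $C$ and a cocircuit $C^*$ both cross $V$, then $C\cap C^*$ crosses $V$.
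\end{lemma}

The following is a qualitative form of a theorem of Lemos and Oxley~\cite{LO}.

\begin{theorem}\label{lo}
Let $N$ be obtained from $j$ matroids, each $3$-connected, by direct sums and $2$-sums. If $M$ is a minor-minimal $3$-connected matroid with an $N$-minor, then $|E(M)|-|E(N)|$ is bounded by a function of $j$.
\end{theorem}

The first part of the next theorem is due to Seymour~\cite{Seymour}. The second follows from Oxley's theorem~\cite{Oxley87} that any three elements of such a matroid lie in a $U_{2,4}$-minor, or form the rim or the spokes of a rank-$3$ whirl minor.

\begin{theorem}\label{rounded}
In a $3$-connected non-binary matroid, every pair of elements, and every triangle, is contained in the ground set of a $U_{2,4}$-minor.
\end{theorem}

We also use Kung's bound~\cite{Kung}, which implies that a member of $\cU_n$ of rank at most $k$ has at most $n^k$ parallel classes.

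\subsection*{Fundamental matrices}
Although our matroids need not be representable, it is convenient to use the language of matrices. Fix a basis $B$ of $M$. The elements of $B$ are \emph{rows}, and the other elements are \emph{columns}. For a set $Y$ of rows and a set $X$ of columns, let
\[
\rho(Y,X)=r_{M/(B-Y)}(X).
\]
For fixed $Y$, this is the rank function of a matroid on the columns. We refer to this matroid when we say that columns are independent, parallel, or spanned \emph{on $Y$}. Parallel elements are always non-loops. Passing to $M^*$ interchanges rows and columns and preserves $\rho$, so the same language applies to rows on a set of columns. A column that is spanned by $X$ on $Y$ is spanned by $X$ on every subset of $Y$.

A row $y$ and a column $x$ are \emph{adjacent} if $\rho(\{y\},\{x\})=1$. This defines the \emph{fundamental graph}, whose components are those of $M$. We say that $X$ and $Y$ are \emph{zero on} each other if $\rho(Y,X)=0$, and that $(Y,X)$ is \emph{non-singular} if $|Y|=|X|=\rho(Y,X)$. For $Z\subseteq E$, let $M[Z]=(M/(B-Z))|Z$. It has basis $B\cap Z$ and inherits $\rho$. Any minor of $M$, with any prescribed basis, has this form for some choice of $B$. We then say that $B$ \emph{displays} the minor.

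The following facts are well known, and will be used freely.
\begin{enumerate}[label=\rm(F\arabic*)]
\item If $(U,V)$ is a partition of $E$, then
\[
\lambda(U)=\rho(U\cap B,V-B)+\rho(V\cap B,U-B).
\]
\item If $(Y_0,X_0)$ is non-singular, then we may \emph{pivot} on it, replacing $B$ by $(B-Y_0)\cup X_0$. For $Y$ and $X$ disjoint from $Y_0\cup X_0$, the new rank is $\rho(Y\cup Y_0,X\cup X_0)-|Y_0|$. This equals $\rho(Y,X)$ if $Y$ is zero on $X_0$, or $X$ is zero on $Y_0$.
\item If the subgraph induced by $Y\cup X$ has a unique perfect matching, then $(Y,X)$ is non-singular.
\item If two columns are parallel on $Y_1$ and on $Y_2$, and are adjacent to a row in $Y_1\cap Y_2$, then they are parallel on $Y_1\cup Y_2$.
\item If the fundamental graph is a cycle, then $M$ is a wheel or a whirl.
\end{enumerate}

\subsection*{Width and depth}
A branch-decomposition is \emph{linked} if, whenever two edges display sets $X\subseteq X'$, the least connectivity displayed on the path joining these edges is $\kappa(X,E-X')$.

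For $k\ge1$, a subset of $E$ is \emph{$(k,0)$-nested} if it has at most $k$ elements. It is \emph{$(k,d)$-nested} if it has a partition into $(k,d-1)$-nested \emph{parts} such that every union $U$ of parts has $\lambda(U)\le k$. All that we need from the definition of branch-depth~\cite{DKO} is that the ground set of a matroid of branch-depth at most $k$ is $(k,k)$-nested.

\begin{theorem}\label{tools}
Let $n\ge4$, let $\ell$ and $w$ be positive integers, and let $q$ be a prime power.
\begin{enumerate}
\item The members of $\cU_n$ with no $M(G_\ell)$-minor have bounded branch-width~\cite{GGW07}.
\item A matroid of branch-width $w$ has a linked branch-decomposition of width $w$~\cite{GGW02}.
\item A matroid with branch-width at most $w$ and sufficiently large branch-depth has a minor with a fundamental graph that is a path on at least $\ell$ vertices~\cite{GHMO}.
\item Only finitely many excluded minors for $\GF(q)$-representability have branch-width at most $w$~\cite{GW}.
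\end{enumerate}
\end{theorem}

\subsection*{Labels}
Suppose that the elements of our matroids are labelled from a quasi-order. We write $M\preceq M'$ if there is an isomorphism from $M$ to a minor of $M'$ taking each element to one whose label is at least as large. A class is \emph{strongly well-quasi-ordered} if, for every well-quasi-order of labels, its labelled members are well-quasi-ordered by $\preceq$. This property is preserved by duality and by finite unions. By giving an element a label of its own, incomparable with all others, we can insist that it is retained.

The next lemma is an application of the arguments of Higman~\cite{Higman} and Nash-Williams~\cite{NW}.

\begin{lemma}\label{sums}
If the $3$-connected members of a minor-closed class are strongly well-quasi-ordered, then so is the class.
\end{lemma}

\begin{proof}
By Higman's Lemma, it suffices to consider connected members $M$ with a distinguished root $e$, whose label we may ignore. Suppose there is a bad sequence, that is, an infinite sequence in which no term is below a later one. Choose one, $(M_i,e_i)$, with each term in turn as small as possible.

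The matroid $M_i$ is obtained from a $3$-connected member $K_i$ containing $e_i$ by attaching connected matroids $N_p$, by $2$-sums, to some elements $p\ne e_i$. Each $(N_p,p)$ is isomorphic to a proper rooted minor of $(M_i,e_i)$. By the minimality of the sequence, the set of all the $(N_p,p)$ is well-quasi-ordered. Use $(N_p,p)$ as the label of $p$ in $K_i$. Then $(K_i,e_i)\preceq(K_j,e_j)$ for some $i<j$. Deleting or contracting $p$ in $K_j$ corresponds to deleting or contracting $E(N_p)-\{p\}$ in $M_j$. Hence $(M_i,e_i)\preceq(M_j,e_j)$, a contradiction.
\end{proof}

The following lemma is the main result of~\cite{GGW02} with labels added. The labels cause no difficulty, and we reproduce the argument from that paper for completeness.

\begin{lemma}\label{representable}
The $\GF(q)$-representable matroids of branch-width at most $w$ are strongly well-quasi-ordered.
\end{lemma}

\begin{proof}
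The Lemma on Cubic Trees of~\cite{GGW02} is as follows. Take a family of finite rooted binary trees whose edges have weights in $\{0,\dots,w\}$, and a quasi-order on the edges with no infinite strictly descending sequence. Assume that $f\preceq e$ whenever $f$ is a descendant of $e$ of the same weight, and no edge between them has smaller weight. If the leaf edges are well-quasi-ordered and the root edges are not, then there is an infinite antichain $e_0,e_1,\dots$ of non-leaf edges whose left children are non-decreasing, and whose right children are non-decreasing.

Given a bad sequence, represent each matroid and root a linked branch-decomposition of it. Associate with an edge the set $X$ of labelled vectors below it, and the subspace $V=\langle X\rangle\cap\langle E-X\rangle$. The weight of the edge is $\dim V$. Write $(X,V)\preceq(X',V')$ if there is a linear surjection $\langle X'\rangle\to\langle X\rangle$ that maps $V'$ bijectively to $V$, maps a subfamily of $X'$ bijectively to $X$ respecting the order on labels, and has its kernel spanned by other members of $X'$. Tutte's Linking Theorem gives the assumption on descendants. Pairs $(X,V)$ with $|X|$ bounded are well-quasi-ordered, which gives the other two assumptions. So we obtain $e_0,e_1,\dots$.

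Let $V_i$ be the subspace of $e_i$, and let $L_i$ and $R_i$ be those of its children. The spans of the two children meet in $L_i\cap R_i$, and $V_i\subseteq L_i+R_i$. Pull back ordered bases of $L_0$ and $R_0$ along the two non-decreasing sequences. For some $i<j$, the resulting vectors satisfy the same linear relations, and the same combinations of them lie in $V_i$ and in $V_j$. The maps for the two children then agree on $L_j\cap R_j$. They combine to a map whose kernel is the sum of their kernels, and this map shows that $e_i\preceq e_j$, a contradiction.
\end{proof}

\section{Paddles}\label{paddles}

In this section, we prove the following theorem.

\begin{theorem}\label{shallow}
Let $n\ge4$, $k\ge1$, and $d\ge0$. The members of $\cU_n$ that have a $(k,d)$-nested ground set, and have no spike with $n$ legs as a minor, are strongly well-quasi-ordered.
\end{theorem}

A \emph{$k$-paddle} of $M$ is a partition $(K,R_1,\dots,R_m)$ of $E(M)$ such that $\lambda(K)\le k$ and each \emph{petal} $R_i$ is a separator of $M/K$. The first lemma says that almost all petals are attached along a bounded set of points. This set takes the place of the finite vector space.

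\begin{lemma}\label{formula}
For all $n$ and $k$, there is an integer $b$ such that the following holds. Let $M\in\cU_n$ have a $k$-paddle. After moving at most $b$ petals into $K$, we obtain a $k$-paddle $(K,R_1,\dots,R_m)$, a set $\Pi$ of at most $b$ new elements, a matroid $M_0$ on $K\cup\Pi$, and matroids $M_i$ on $R_i\cup\Pi$, such that
\begin{enumerate}
\item each of $M_0,\dots,M_m$ is a minor of $M$ up to relabelling $\Pi$, and has no loop in $\Pi$, and
\item for all $X\subseteq K$ and $X_i\subseteq R_i$,
\[
r_M\Big(X\cup\bigcup_iX_i\Big)=r_{M_0}\Big(X\cup\bigcup_i\big(\cl_{M_i}(X_i)\cap\Pi\big)\Big)+\sum_ir_{M_i/\Pi}(X_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi=n^k$ and $h=3\pi+k+4$. A \emph{point} is a circuit of $M/K$ that is independent in $M$. Each point lies in one petal. To \emph{realise} a point $Z$, choose $z\in Z$ and contract $Z-\{z\}$. The contracted set is skew to the complement of its petal, and $z$ becomes a non-loop in the closure of $K$.

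If we realise points in distinct petals, the resulting elements have rank at most $\lambda(K)\le k$, and so form at most $\pi$ parallel classes. For points in distinct petals, write $Z\parallel Z'$ if the resulting elements are parallel, or equivalently, if $Z\cup Z'$ is dependent in $M$. This relation is transitive on points in three distinct petals.

As long as there is a point $Z$ in a remaining petal such that at most $h$ remaining petals contain $Z$ or a point parallel to it, move those petals into $K$. The points chosen lie in distinct petals and are pairwise non-parallel. So at most $b=\pi h$ petals are moved. We still have a $k$-paddle, and the points in the remaining petals are unchanged.

Let $\Pi$ be the set of classes of the equivalence relation generated by $\parallel$. Given $Z_1\parallel Z_2\parallel Z_3\parallel Z_4$, there is a point $Z\parallel Z_1$ outside the petals of these four, and then $Z\parallel Z_4$. So every chain can be shortened to two steps, and equivalent points in distinct petals are parallel. Each class meets more than $h$ petals. It follows that $|\Pi|\le\pi$.

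Let $I$ index at most $k$ petals. Realise one point from each class, using distinct petals outside $I$, and restrict to obtain a minor $M_I$ on $K\cup\Pi\cup\bigcup_{i\in I}R_i$. Two choices that use disjoint sets of petals give the same matroid, as corresponding elements are parallel when both choices are realised. Any two choices are disjoint from a third. So $M_I$ does not depend on the choice. In particular, the restrictions $M_0=M_I|(K\cup\Pi)$ and $M_i=M_I|(R_i\cup\Pi)$, for $i\in I$, do not depend on $I$. They satisfy (i).

If $Z$ is a point of class $p$ in a petal indexed by $I$, then $Z+p$ is a circuit of $M_I$. Let $X_I=\bigcup_{i\in I}X_i$ and $L_I=\bigcup_{i\in I}(\cl_{M_i}(X_i)\cap\Pi)$. Every circuit of $M/K$ in $X_I$ is dependent in $M_I/(X\cup L_I)$. Since $X\cup L_I$ is in the closure of $K$, these two matroids agree on $X_I$. Similarly, $M_i/\Pi=(M/K)|R_i$. As $X_I$ spans $L_I$, we obtain
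\begin{equation}\label{eq}
r_M(X\cup X_I)-\sum_{i\in I}r_{M/K}(X_i)=r_{M_0}(X\cup L_I)
\end{equation}
whenever $|I|\le k$. Regarded as functions of an arbitrary index set $I$, both sides of \eqref{eq} are non-decreasing and submodular, with integer values between $r(X)$ and $r(X)+k$. Each therefore attains its maximum on a set of size at most $k$. So the two maxima are equal, and (ii) holds.
\end{proof}

For a class $\cD$, let $\cP_k(\cD)$ be the class of matroids in $\cU_n$ with a $k$-paddle for which the matroids $M_0,\dots,M_m$ of Lemma~\ref{formula} belong to $\cD$.

\begin{lemma}\label{paddlewqo}
If $\cD$ is strongly well-quasi-ordered, then so is $\cP_k(\cD)$.
\end{lemma}

\begin{proof}
Consider an infinite sequence of labelled members of $\cP_k(\cD)$. We may assume that they have the same set $\Pi$, and we give each element of $\Pi$ a label of its own. By Higman's Lemma, there are a term $M$ and a later term $M'$ such that, after relabelling, $M_i=M'_i/C_i\backslash D_i$ for $0\le i\le m$, with $\Pi$ fixed and the order on labels respected. In $M'$, contract every $C_i$, and delete every $D_i$ and every unused petal. By Lemma~\ref{formula}(ii), the rank function of the resulting minor differs from that of $M$ by a constant. Both vanish on the empty set, so $M\preceq M'$.
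\end{proof}

\begin{lemma}\label{readwrite}
Let $E(M)$ be partitioned into parts, every union of which has connectivity at most $k$. Suppose $M$ has no spike with $n$ legs as a minor. Then there are disjoint sets $R_1,\dots,R_s,W_1,\dots,W_t$, each contained in a part, such that
\begin{enumerate}
\item the elements outside these sets lie in at most $2k+k^2n$ parts,
\item $R_1,\dots,R_s$ are the petals of a $k$-paddle of $M$, and
\item $W_1,\dots,W_t$ are the petals of a $k$-paddle of $M^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a basis, and a largest non-singular pair $(Y_0,X_0)$ such that no part meets both $Y_0$ and $X_0$. By (F1), $|Y_0|\le k$. Let $K$ be the union of the at most $2k$ parts meeting $Y_0\cup X_0$, and pivot on $(Y_0,X_0)$. By maximality, elements in distinct parts outside $K$ are now non-adjacent. So each component of the fundamental graph with $K$ removed lies in a part.

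Say that such a component \emph{reads} if one of its columns is adjacent to a row of $K$, and \emph{writes} if one of its rows is adjacent to a column of $K$. As $\lambda(K)\le k$, there are at most $k$ rows of $K$ that between them are adjacent to every column outside $K$ having a neighbour in $K$. The dual statement also holds.

Suppose that $k^2n$ components both read and write. In each, take a shortest path from a column $x_i$ with a neighbour in $K$ to a row $y_i$ with a neighbour in $K$. For $n$ of these paths, the $x_i$ have a common neighbour $c\in K$, and the $y_i$ have a common neighbour $d\in K$. The internal vertices of these paths have no neighbours in $K$. Pivot on the internal vertices. By (F2) and (F3), $x_i$ and $y_j$ are now adjacent precisely when $i=j$, and their adjacencies with $c$ and $d$ are unchanged. This displays a spike with $n$ legs, a contradiction.

Let $R_1,\dots,R_s$ be the components that do not write, and let $W_1,\dots,W_t$ be those that write but do not read. Then (i) holds. Each $R_i$ is a separator once the rows of $K$ are contracted, and $\lambda(\bigcup_iR_i)\le\lambda(K)\le k$ by (F1). This proves (ii), and (iii) is dual.
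\end{proof}

\subsection*{Putting it together}
\begin{proof}[Proof of Theorem~\ref{shallow}]
Denote the class by $\cD(k,d)$, and note that it is closed under duality. We use induction on $d$, for all $k$ simultaneously. The class $\cD(k,0)$ is finite up to isomorphism, so let $M\in\cD(k,d)$ with $d\ge1$. A minor of $M$ whose ground set meets at most $a$ parts belongs to $\cD(ak,d-1)$. Indeed, if $d\ge2$, we may combine the partitions of these $a$ parts into a single partition.

Apply Lemma~\ref{readwrite}, and then apply Lemma~\ref{formula} to the paddle with petals $R_1,\dots,R_s$. Each resulting matroid other than $M_0$ meets at most $b+1$ parts. The matroid $M_0$ has the same restriction to $\bigcup_jW_j$ as $M$. Thus $W_1,\dots,W_t$ are the petals of a $k$-paddle of $M_0^*$. Apply Lemma~\ref{formula} to this paddle. All of the resulting matroids meet at most $a=2k+k^2n+4b+1$ parts.

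Hence, with $\cD=\cD(ak,d-1)$, we have $M_0^*\in\cP_k(\cD)$, and $M\in\cP_k(\cD\cup\cP_k(\cD)^*)$. The theorem follows by induction and two applications of Lemma~\ref{paddlewqo}.
\end{proof}

\section{Wheels and whirls}\label{wheels}

The goal of this section is the following theorem.

\begin{theorem}\label{wheel}
Let $n,m\ge4$. Every $3$-connected member of $\cU_n$ with sufficiently large branch-depth has a wheel or a whirl with $m$ pairs as a minor.
\end{theorem}

Let $M$ have a fixed basis. A \emph{$k$-chain} is a partition $(E_0,\dots,E_{h+1})$ of $E(M)$ into \emph{segments} with the following properties, where $P$ is the set of rows in $E_0$ and $F$ is the set of columns in $E_{h+1}$.
\begin{enumerate}
\item No row is adjacent to a column in an earlier segment.
\item For $0\le i\le h$, the rows in $E_0\cup\dots\cup E_i$ have rank $k$ on the columns in $E_{i+1}\cup\dots\cup E_{h+1}$.
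\item $\rho(P,F)=k$.
\end{enumerate}
We write $u<v$ if $u$ is in an earlier segment than $v$. Merging consecutive segments gives another $k$-chain, provided at least two segments remain.

Two columns outside $E_0$ are \emph{alike} if they are parallel, or both loops, on $P$. By (ii) and (iii), $P$ spans any row on the columns later than that row. So alike columns span each other on the set of all rows earlier than both. Alike rows are defined dually, using $F$. If $M\in\cU_n$, there are at most $n^k+1$ classes of alike columns, and likewise for rows.

An \emph{alternating sequence} of length $\ell$ is a sequence $y_1<x_1<\dots<y_\ell<x_\ell$ outside $E_0\cup E_{h+1}$ in which the $y_i$ are alike rows, the $x_i$ are alike columns, and $y_i$ is adjacent to $x_i$. Thus $y_i$ is adjacent to $x_j$ if and only if $i\le j$.

\begin{lemma}\label{chain}
Let $M\in\cU_n$ have branch-width at most $w$. If its branch-depth is sufficiently large in terms of $n$, $w$, and $\ell$, then, for some basis and some $k\le w$, it has a $k$-chain with an alternating sequence of length $\ell$.
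\end{lemma}

\begin{proof}
Let $h$ be large. By Theorem~\ref{tools}(iii), $M$ has a minor with a very long path as a fundamental graph. Let $Z$ be the ground set of this minor. In a linked branch-decomposition of $M$, there is a path whose edges display nested sets having very many distinct intersections with $Z$.

We claim that, for some $k\le w$, there are $h+1$ of these edges that have connectivity $k$, have distinct intersections with $Z$, and have no edge of smaller connectivity between them. Consider the edges of least connectivity. If they give at most $h$ distinct intersections, discard all edges giving those intersections. This leaves at most $h+1$ subpaths, and we repeat the argument in the one with the most intersections. The least connectivity can increase at most $w$ times, so the claim follows.

We obtain a partition $(E_0,\dots,E_{h+1})$ such that $E_1,\dots,E_h$ all meet $Z$, and
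\[
\lambda(E_0\cup\dots\cup E_i)=k=\kappa(E_0,E_{h+1})\qquad(0\le i\le h).
\]
Take the minor on $E_0\cup E_{h+1}$ given by Tutte's Linking Theorem, and a basis of it containing as much of $E_0$ as possible. Display it in $M$. Then $\rho(P,F)=k$, and (F1) shows that the partition is a $k$-chain.

To each adjacent pair $y<x$ outside $E_0\cup E_{h+1}$, associate the interval of segments from that of $y$ to that of $x$. Let $j=\ell(n^k+1)^2$. If $j$ of these intervals are disjoint, then the pigeonhole principle gives the required sequence. Otherwise, fewer than $j$ segments meet all the intervals. We can then split the chain into at most $2j+2$ runs of consecutive segments so that distinct segments in the same run have no adjacencies. Let $U$ be a union of segments. The rows of $U$ in any one run have rank at most $k$ on the columns outside $U$. The same holds for $E(M)-U$, so $\lambda(U)\le2k(2j+2)$.

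On the other hand, at least $h-1$ edges of the path on $Z$ join distinct segments. Some union $U$ of segments separates the ends of at least half of these edges, and at least a third of the separated edges form an induced matching. Applying (F1) in the minor on $Z$ gives $\lambda_M(U)\ge(h-1)/6$. This is a contradiction when $h$ is large.
\end{proof}

An alternating sequence displays a fan, which we wish to close up. The directed path in the next proof is a form of blocking sequence~\cite{GGK}. The point is that it meets few segments.

\begin{lemma}\label{close}
Let $M\in\cU_n$ be $3$-connected, and have a $k$-chain with an alternating sequence of length $\ell$. If $\ell$ is sufficiently large in terms of $n$, $k$, and $m$, then $M$ has a wheel or a whirl with $m$ pairs as a minor.
\end{lemma}

\begin{proof}
Merge segments so that $y_1,y_2\in E_0$ and $x_{\ell-1},x_\ell\in E_{h+1}$. Define a digraph on $E(M)-\{y_1,x_\ell\}$ as follows. There is an arc from each column to each adjacent row. There is an arc from a row $u$ to a column $v$ if $(\{y_1,u\},\{x_\ell,v\})$ is non-singular. By (F1) and (F2), a set $U$ containing $y_1$ but not $x_\ell$ has $\lambda(U)\le1$ if and only if no arc leaves $U$. The same is true in each minor $M[Z]$ containing $y_1$ and $x_\ell$. Since $M$ is $3$-connected, there is a directed path from $y_2$ to $x_{\ell-1}$. Let $\Gamma$ be a shortest one.

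We assign a \emph{kind} to each arc $uv$ joining distinct segments.
\begin{itemize}
\item If $u<v$, then $u$ is a row and $v$ is a column. The kind is the class of $v$.
\item If $v<u$ and $v$ is a row, then the kind is the class of $v$.
\item The arcs with $v<u$ and $v$ a column form one further kind. For such $u$ and $v$, the arc is present precisely when $y_1$ is adjacent to $v$ and $u$ is adjacent to $x_\ell$.
\end{itemize}
Thus, if $uv$ and $u'v'$ have the same kind, and $v'$ is on the same side of the segment of $u$ as $v$, then $uv'$ is an arc. There are at most $a=n^k+2$ kinds in each direction.

Suppose that $\Gamma$ meets more than $(a+1)^2$ segments. By the Erd\H os--Szekeres Theorem, it visits $a+2$ segments $S_1,\dots,S_{a+2}$ in this order, with increasing or with decreasing indices. Between its visits to $S_i$ and $S_{i+1}$, it uses an arc $u_iv_i$ such that $v_i$ is beyond $S_i$ in that direction and $u_i$ is not. Two of these arcs, with $i<j$ say, have the same kind. Then $u_iv_j$ is an arc, and it shortens $\Gamma$. So $\Gamma$ meets at most $(a+1)^2$ segments.

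As $\ell$ is large, there is a subsequence $y'_1<x'_1<\dots<y'_m<x'_m$ such that $\Gamma$ avoids every segment from that of $y'_1$ to that of $x'_m$. Let $O=V(\Gamma)\cup\{y_1,x_\ell\}$. Let $P'$ be the set of rows in $O$ adjacent to $x'_m$, and let $F'$ be the set of columns in $O$ adjacent to $y'_m$. Then $y_1,y_2\in P'$ and $x_{\ell-1},x_\ell\in F'$. The rows in $P'$ are adjacent to every $x'_i$, the columns in $F'$ are adjacent to every $y'_i$, and the other elements of $O$ are adjacent to none of these.

Let $H$ be the graph induced on $O$ after pivoting on $(\{y'_m\},\{x'_m\})$. Suppose that $O$ has a partition $(U,V)$, with $P'\subseteq U$ and $F'\subseteq V$, that no edge of $H$ crosses. By (F2), before the pivot the rows of $V$ are zero on the columns of $U$, and the rows of $U$ have rank at most one on the columns of $V$. So $\lambda_{M[O]}(U)\le1$, although an arc of $\Gamma$ leaves $U$. This contradiction shows that $H$ has a path from $P'$ to $F'$. Take a shortest one, with ends $c\in P'$ and $d\in F'$.

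Return to the original basis. By (F2) and (F3), the internal vertices of this path form a non-singular pair. Pivot on it, and let $M'$ be the minor displayed on $c$, $d$, and the $x'_i$ and $y'_i$. Ranks that do not involve both $c$ and $d$ are unchanged. So, writing $x'_0=c$ and $y'_{m+1}=d$, each $\{x'_{i-1},y'_i,x'_i\}$ is a triangle of $M'$, and each $\{y'_i,x'_i,y'_{i+1}\}$ is a triad. Moreover, the whole path has a unique perfect matching in $H$, so $(\{c,y'_m\},\{d,x'_m\})$ is non-singular in $M'$. Hence $d$ is not parallel to $x'_m$.

Now $\{x'_0,\dots,x'_m\}$ is a basis of $M'$. By orthogonality, the fundamental circuit of $d$ is $\{d,x'_0,x'_m\}$. The fundamental graph is therefore a cycle, and the lemma follows from (F5).
\end{proof}

\subsection*{Putting it together}
\begin{proof}[Proof of Theorem~\ref{wheel}]
Every wheel is a minor of a grid. So, by Theorem~\ref{tools}(i), we may assume that the branch-width is bounded in terms of $n$ and $m$. Now apply Lemmas~\ref{chain} and~\ref{close}.
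\end{proof}

\section{Retaining a minor}\label{retaining}

In this section, we prove Theorem~\ref{splitter}. Throughout, $N$ is a $3$-connected matroid with at least four elements, and $n\ge4$. We say that $M$ is \emph{good} if it has a $3$-connected minor that has an $N$-minor and has either a fan of length $n$ or a spike-like separator with $n$ legs.

\begin{lemma}\label{piece}
Let $N$ be a minor of $M$, and let $R$ be a fan of length $n+2$ or a spike-like separator with $n$ legs in $M$. Then either $M$ is good, or there is a set $V\supseteq R$ with $\lambda(V)\le1$ and $|V\cap E(N)|\le1$.
\end{lemma}

\begin{proof}
Let $K$ and its branches be as in Section~\ref{prelims}. The set $R$ lies in one component of $M$. We may assume that this component contains $E(N)$, and that no branch contains $R$.

Suppose $R$ is a fan. Each consecutive triple lies in one branch or meets three. If one triple lies in a branch, then so does $R$. So every triple meets three branches. Take two distinct elements of $R$, neither an end. One lies in a triangle of the fan, and the other in a triad. By Lemma~\ref{cross}, they cannot lie in the same branch. Hence $K$ has a fan of length $n$.

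Now suppose $R$ is a spike-like separator, and let $V$ be a branch that $R$ crosses. If no leg crosses $V$, then there are legs $L_1,L_2$ on one side and $L_3$ on the other. In this case $L_1\cup L_3$ and $L_2\cup L_3$ contradict Lemma~\ref{cross}. So some leg $L_1$ crosses $V$. The union of any two other legs is disjoint from the union of $L_1$ with a fourth leg, and so does not cross $V$. Thus one side contains exactly one element of $R$. That side is $V$, for otherwise the union of $L_1$ with another leg would meet exactly two branches. Hence the elements of $R$ lie in distinct branches, and $K$ has a spike-like separator with $n$ legs.
\end{proof}

We will display a large wheel, whirl, or spike, and consider a minimal set $Z$ such that $M[Z]$ has an $N$-minor. There are two cases, depending on the size of $Z$.

\subsection*{$Z$ is large}
In this case, $M[Z]$ is a large fragile matroid in the sense of~\cite{MWZ}, and it supplies a fan or a spike-like separator itself.

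\begin{lemma}\label{large}
There is an integer $s$, depending only on $|E(N)|$ and $n$, such that the following holds. Let $M\in\cU_n$ have a fixed basis, and let $Z$ be minimal such that $M[Z]$ has an $N$-minor. If $|Z|>s$, then $M$ is good.
\end{lemma}

\begin{proof}
We may assume that $Z=E(M)$. Let $B_0$ be the given basis. We work instead with a basis $B$ that displays a copy $M[Q]$ of $N$. By minimality, $B$ and $B_0$ are complementary outside $Q$, and
\begin{equation}\label{fragile}
\text{$M\backslash y$ and $M/x$ have no $N$-minor, for each row $y\notin Q$ and column $x\notin Q$.}
\end{equation}
The columns outside $Q$ lie in $B_0$, so they are independent. Dually, the rows outside $Q$ are coindependent. Hence there is a set $X$ of at least $|Z-Q|/2-|Q|$ columns outside $Q$ that is independent on the rows outside $Q$.

Let $Y_Q$ and $X_Q$ be the rows and columns in $Q$, and let $y$ and $x$ be an adjacent row and column outside $Q$. If $x$ is zero on $Y_Q$, then $x$ and $y$ are parallel in $M[Q\cup\{x,y\}]$. Deleting $y$ then keeps an $N$-minor, contradicting \eqref{fragile}. So $x$ is not zero on $Y_Q$ and, dually, $y$ is not zero on $X_Q$. By Kung's bound, we may pass to a large subset of $X$ whose members are parallel on $Y_Q$.

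For a row $y\notin Q$ and $x,x'\in X$, write $x\equiv_yx'$ if $x$ and $x'$ are parallel on $Y_Q+y$. This relation has fewer than $n$ classes. By (F4), any two members of $X$ are inequivalent for some $y$. Starting with $X_1=X$, choose a row $y_t$ for which $X_t$ is not a single class. Let $X_{t+1}$ be a largest class in $X_t$, and choose $x_t\in X_t-X_{t+1}$. This gives a long sequence of distinct rows and columns. We may assume that the rows $y_t$ are parallel on $X_Q$, and we define $\equiv_x$ on them dually.

Apply Ramsey's Theorem to triples of indices, recording all instances of these relations. As each relation has fewer than $n$ classes, we obtain a long subsequence such that, for each $t$,
\begin{itemize}
\item under $\equiv_{y_t}$, the columns with indices less than $t$ are equivalent, and those with indices greater than $t$ are equivalent to each other but not to $x_t$, and
\item under $\equiv_{x_t}$, the rows with indices less than $t$ are equivalent, as are those with indices greater than $t$.
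\end{itemize}
Furthermore, whether $x_i\equiv_{y_t}x_j$ is the same for all $i<t<j$.

First, suppose that $x_i\not\equiv_{y_t}x_j$ for $i<t<j$. Let $M'$ be the minor displayed on $Q\cup\{x_1,y_2,x_3,y_4,\dots\}$. For even $t$, the columns $x_{t-1}$ and $x_{t+1}$ are parallel on the rows of $M'$ other than $y_t$, by (F4), but not on all of its rows. So $\{x_{t-1},y_t,x_{t+1}\}$ is a triangle. Similarly, $\{y_t,x_{t+1},y_{t+2}\}$ contains a cocircuit containing $y_t$ and $y_{t+2}$. By orthogonality, it is a triad. Thus $M'$ has a fan $R$ of length $n+2$ outside $Q$.

Next, suppose that $x_i\equiv_{y_t}x_j$ for $i<t<j$. Let $M'$ be displayed on $Q$ and all of the pairs $L_t=\{x_t,y_t\}$ except the first and the last. Let $i<j$ index two of its pairs. The columns $x_i$ and $x_j$ are parallel on the rows other than $y_i$ and $y_j$. They are inequivalent for $y_i$. Comparing both with the last column shows that they are also inequivalent for $y_j$. So $L_i\cup L_j$ is a circuit. On $\{y_i,y_j\}$, every $x_t$ with $t\ne i,j$ is spanned by $x_1$. Hence $y_i$ and $y_j$ are parallel on the columns other than $x_i$ and $x_j$, and $L_i\cup L_j$ contains a cocircuit containing $y_i$ and $y_j$. By orthogonality with the circuits that use a third pair, this cocircuit is $L_i\cup L_j$. Thus $M'$ has a spike-like separator $R$ with $n$ legs outside $Q$.

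In either case, some row $y\in R$ lies in a circuit of $M'$ contained in $R$. Suppose $M'$ is not good, and let $V$ be given by Lemma~\ref{piece}. If $\lambda_{M'}(V)=0$, then $V$ avoids $Q$, and $M'\backslash y$ has an $N$-minor. Otherwise, $M'$ is a $2$-sum along $V$, and the part opposite $V$ has an $N$-minor. As $y\in\cl(V-\{y\})$, that part is isomorphic to a minor of $M'\backslash y$. Both possibilities contradict \eqref{fragile}.
\end{proof}

\subsection*{$Z$ is small}

\begin{lemma}\label{small}
For each $s$, there is an integer $m$ such that the following holds. Let $M\in\cU_n$ be $3$-connected, with a basis that displays a wheel, whirl, or spike $N_0$, having at least $m$ pairs, with its standard basis. If $M[Z]$ has an $N$-minor for some $Z$ with $|Z|\le s$, then $M$ is good.
\end{lemma}

\begin{proof}
The matroid $M[E(N_0)\cup Z]$ has a $3$-connected minor with at most $s$ fewer elements. So it is obtained from at most $s+1$ matroids, each $3$-connected, by direct sums and $2$-sums. By Theorem~\ref{lo}, we may assume that $|E(M)-E(N_0)|$ is bounded in terms of $s$.

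Let $Q$ consist of $E(M)-E(N_0)$, the elements $c$ and $d$ of $N_0$, and all pairs that meet $Z$. Then $|Q|$ is bounded, and we may assume that $N$ is a minor of $M[Q]$.

If $U$ and $E(M)-U$ each have at least two elements, then $\lambda(U)\ge2$. By (F1), there is a set $W(U)$ of at most two elements outside $U$ such that $U$ has connectivity at least two in $M[U\cup W(U)]$. \emph{Mark} the elements of $Q$. For each $Q_0\subseteq Q$ with $|Q_0|\ge2$, also mark $W(Q_0)$, and $W(Q_0+e)$ for each $e\in W(Q_0)$. The number of marked elements is bounded in terms of $s$.

As $m$ is large, $N_0$ has a long run of consecutive pairs with no marked element. Each $x_t$ is adjacent to $c$, and each $y_t$ to $d$. So, by Kung's bound, we can select $n$ pairs in the run whose columns are parallel on the rows of $Q$, and whose rows are parallel on the columns of $Q$. For every other pair in the run, contract $y_t$ and delete $x_t$. Let $M'$ and $N'_0$ be the resulting minors of $M$ and $N_0$, and let $R$ be the union of the selected pairs.

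In $N'_0$, the set $R$ is a fan or a spike-like separator. Each of its defining circuits expresses that two selected columns are parallel on all rows of $N'_0$ outside that circuit. These rows include $c$. So, by (F4), the two columns are parallel on all rows of $M'$ outside the circuit, and the circuit is a circuit of $M'$. Dually, the defining cocircuits are cocircuits of $M'$. Hence $R$ is a fan of length $2n$, or a spike-like separator with $n$ legs, in $M'$.

Suppose $M'$ is not good. Let $V$ be given by Lemma~\ref{piece}, and let $U=E(M')-V$. Then $Q_0=U\cap Q$ has at least three elements. Since $N'_0$ is $3$-connected, $U$ has at most one element of $N'_0$, and so $|U-Q|\le1$. If $U$ avoids $W(Q_0)$, then the minor $M[Q_0\cup W(Q_0)]$ of $M'$ shows that $\lambda_{M'}(U)\ge2$. Otherwise, $U=Q_0+e$ for some $e\in W(Q_0)$, and the minor $M[U\cup W(U)]$ of $M'$ shows the same. This contradicts the choice of $V$.
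\end{proof}

\subsection*{Putting it together}
\begin{proof}[Proof of Theorem~\ref{splitter}]
Let $s$ be given by Lemma~\ref{large}. By Theorem~\ref{wheel}, if $m$ is sufficiently large, then $M$ has a wheel, whirl, or spike minor with as many pairs as Lemma~\ref{small} requires. Display this minor with its standard basis, and let $Z$ be minimal such that $M[Z]$ has an $N$-minor. Apply Lemma~\ref{large} if $|Z|>s$, and Lemma~\ref{small} otherwise.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{explicit}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cC$ be the class of matroids with no minor satisfying (i), (ii), or (iii). We show that $\cC$ is strongly well-quasi-ordered. By Lemma~\ref{sums}, it suffices to consider its $3$-connected members. By Theorem~\ref{tools}(i), the members of $\cC$ have bounded branch-width. So those that are $\GF(q)$-representable are strongly well-quasi-ordered, by Lemma~\ref{representable}.

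Let $M\in\cC$ be $3$-connected and not $\GF(q)$-representable. Then $M$ has a minor $N$ that is an excluded minor for $\GF(q)$-representability. The matroid $N$ is $3$-connected, has at least four elements, and belongs to a finite list by Theorem~\ref{tools}(iv). No minor of $M$ satisfies (iii). Hence Theorem~\ref{splitter} gives an integer $m\ge n$, independent of $M$, such that $M$ has branch-depth less than $m$ and has no spike with $m$ legs as a minor. By Theorem~\ref{shallow}, these matroids are also strongly well-quasi-ordered.
\end{proof}

To deduce Theorem~\ref{explicit}, we need one more lemma.

\begin{lemma}\label{nonbinary}
Let $M$ be a $3$-connected non-binary matroid, and let $n\ge4$.
\begin{enumerate}
\item If $M$ has a fan of length $4n+4$, then it has the rank-$n$ whirl as a minor.
\item If $M$ has a spike-like separator with $n+3$ legs, then it has a non-binary spike with $n$ legs as a minor.
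\end{enumerate}
\end{lemma}

\begin{proof}
In each case, we use a $U_{2,4}$-minor $M/C\backslash D$, with $C$ independent and $D$ coindependent. Adding any two of its elements to $C$ gives a basis of $M$, and adding them to $D$ gives a cobasis.

For (i), take a triangle $T$ of the fan with at least $2n$ elements on each side. By Theorem~\ref{rounded}, we may choose the minor to have ground set $T+e$. Reversing the fan if necessary, it has a consecutive part $(s_0,r_1,s_1,\dots,r_n,s_n)$ that avoids $e$ and begins with $T$. By elimination, for $2\le i\le n$, the set $\{r_1,s_1,s_2,\dots,s_{i-1},r_i\}$ is codependent, and $\{s_1,r_2,r_3,\dots,r_i,s_i\}$ is dependent. It follows inductively that $r_i\in C$ and $s_i\in D$ for these $i$.

Hence $(C-\{r_2,\dots,r_n\})\cup\{s_0,\dots,s_n\}$ is a basis. By orthogonality, the fundamental circuit of $e$ avoids $s_1,\dots,s_{n-1}$. It contains both $s_0$ and $s_n$, since $s_n$ is parallel to $s_1$ in $M/C$. So the minor displayed on $\{e,s_0,r_1,\dots,r_n,s_n\}$ has a cycle as its fundamental graph. It has a $U_{2,4}$-minor, so it is a whirl of rank $n+1$.

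For (ii), use Theorem~\ref{rounded} to choose the minor on $L_1\cup\{e,f\}$, where $L_1=\{x_1,y_1\}$ is a leg. Let $L_0,L_2,\dots,L_n$ be other legs avoiding $e$ and $f$. None is contained in $C$ or in $D$, so we may write each as $L_i=\{x_i,y_i\}$ with $y_i\in C$ and $x_i\in D$. In $M/C$, the set $L_1+x_0$ is a triangle, and we may assume that $e$ is not parallel to $x_0$.

Consider the basis $C\cup\{x_0,y_1\}$. For $i\ge1$, the fundamental circuit of $x_i$ is $L_0\cup L_i$. The fundamental circuit of $e$ contains $y_1$, and so contains $y_2,\dots,y_n$ by orthogonality. Thus the minor displayed on $\{x_0,e\}\cup L_1\cup\dots\cup L_n$ is a spike with $c=x_0$ and $d=e$. It has a $U_{2,4}$-minor on $\{x_0,x_1,y_1,e\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Apply Theorem~\ref{main} with $q=2$, and with $4n+4$ in place of $n$. If outcome (iii) of that theorem holds, apply Lemma~\ref{nonbinary}.
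\end{proof}

When $q=2$, the only choice for $N$ in the proof of Theorem~\ref{main} is $U_{2,4}$. The absence of a grid is then used only to apply Lemma~\ref{representable}. So, if binary matroids are strongly well-quasi-ordered, then (v) can be omitted from Theorem~\ref{explicit}, as stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{finite}]
The excluded minors for $\cC$ that have no listed minor form an antichain, so there are finitely many of them by Theorem~\ref{explicit}. Now suppose that no listed matroid belongs to $\cC$. Then $\cC$ is well-quasi-ordered by the same theorem. An excluded minor for $\cC$ that has a listed minor is itself listed, since its proper minors belong to $\cC$. As the list is finite, the corollary follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BST}
N.~Brettell, C.~Semple, and G.~Toft.
\newblock Detachable pairs in $3$-connected matroids and simple $3$-connected graphs.
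\newblock arXiv:2409.13834, 2024.

\bibitem{COW}
D.~Chun, J.~Oxley, and G.~Whittle.
\newblock Capturing matroid elements in unavoidable $3$-connected minors.
\newblock {\em European Journal of Combinatorics}, 33:1100--1112, 2012.

\bibitem{DKO}
M.~DeVos, O.~Kwon, and S.~Oum.
\newblock Branch-depth: Generalizing tree-depth of graphs.
\newblock {\em European Journal of Combinatorics}, 90:103186, 2020.

\bibitem{DOOV}
G.~Ding, B.~Oporowski, J.~Oxley, and D.~Vertigan.
\newblock Unavoidable minors of large $3$-connected matroids.
\newblock {\em Journal of Combinatorial Theory, Series B}, 71:244--293, 1997.

\bibitem{Geelen}
J.~Geelen.
\newblock Some open problems on excluding a uniform matroid.
\newblock {\em Advances in Applied Mathematics}, 41:628--637, 2008.

\bibitem{GGK}
J.F.~Geelen, A.M.H.~Gerards, and A.~Kapoor.
\newblock The excluded minors for GF(4)-representable matroids.
\newblock {\em Journal of Combinatorial Theory, Series B}, 79:247--299, 2000.

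\bibitem{GGW02}
J.F.~Geelen, A.M.H.~Gerards, and G.~Whittle.
\newblock Branch-width and well-quasi-ordering in matroids and graphs.
\newblock {\em Journal of Combinatorial Theory, Series B}, 84:270--290, 2002.

\bibitem{GGW07}
J.~Geelen, B.~Gerards, and G.~Whittle.
\newblock Excluding a planar graph from GF$(q)$-representable matroids.
\newblock {\em Journal of Combinatorial Theory, Series B}, 97:971--998, 2007.

\bibitem{GGW14}
J.~Geelen, B.~Gerards, and G.~Whittle.
\newblock Solving Rota's Conjecture.
\newblock {\em Notices of the American Mathematical Society}, 61:736--743, 2014.

\bibitem{GW}
J.~Geelen and G.~Whittle.
\newblock Branch-width and Rota's Conjecture.
\newblock {\em Journal of Combinatorial Theory, Series B}, 86:315--330, 2002.

\bibitem{GHMO}
J.P.~Gollin, K.~Hendrey, D.~Mayhew, and S.~Oum.
\newblock Obstructions for bounded branch-depth in matroids.
\newblock {\em Advances in Combinatorics}, 2021:4, 2021.

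\bibitem{Higman}
G.~Higman.
\newblock Ordering by divisibility in abstract algebras.
\newblock {\em Proceedings of the London Mathematical Society (3)}, 2:326--336, 1952.

\bibitem{Kung}
J.P.S.~Kung.
\newblock Extremal matroid theory.
\newblock In {\em Graph Structure Theory}, Contemporary Mathematics 147, pages 21--61. American Mathematical Society, 1993.

\bibitem{LO}
M.~Lemos and J.~Oxley.
\newblock On the minor-minimal $3$-connected matroids having a fixed minor.
\newblock {\em European Journal of Combinatorics}, 24:1097--1123, 2003.

\bibitem{MWZ}
D.~Mayhew, G.~Whittle, and S.H.M.~van Zwam.
\newblock Stability, fragility, and Rota's Conjecture.
\newblock {\em Journal of Combinatorial Theory, Series B}, 102:760--783, 2012.

\bibitem{NW}
C.St.J.A.~Nash-Williams.
\newblock On well-quasi-ordering finite trees.
\newblock {\em Proceedings of the Cambridge Philosophical Society}, 59:833--835, 1963.

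\bibitem{Oxley87}
J.G.~Oxley.
\newblock On nonbinary $3$-connected matroids.
\newblock {\em Transactions of the American Mathematical Society}, 300:663--679, 1987.

\bibitem{Oxley}
J.~Oxley.
\newblock {\em Matroid Theory}.
\newblock Oxford University Press, second edition, 2011.

\bibitem{RS}
N.~Robertson and P.D.~Seymour.
\newblock Graph minors. XX. Wagner's conjecture.
\newblock {\em Journal of Combinatorial Theory, Series B}, 92:325--357, 2004.

\bibitem{Seymour}
P.D.~Seymour.
\newblock On minors of non-binary matroids.
\newblock {\em Combinatorica}, 1:387--394, 1981.

\end{thebibliography}
\end{document}
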